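\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Os}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Upo}{\operatorname{U}(p,1)}

\begin{document}

\title[Counting the Components of Flat U($p,1$) Structures]
{Counting the Components of the Moduli of Flat U($p,1$) Structures
by Elementary Modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D20, 14H60}
\keywords{Character varieties, Higgs bundles, elementary modifications}

\begin{abstract}
Xia proved that the moduli space of semi-simple $\Upo$-representations
of a closed surface group of genus $g>1$ has $2g-1$ connected
components, distinguished by the Toledo invariant. We give a short
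proof. After the standard passage to Higgs bundles, it needs only
Riemann--Roch and elementary modifications of vector bundles. It uses
no Morse function, fixed points of the $\C^*$-action, stratification
or wall-crossing.
\end{abstract}
\maketitle

\section{Introduction and Results}

Fix a compact Riemann surface $X$ of genus $g>1$ and an integer
$p\ge 1$. The conjugacy classes of semi-simple representations of
$\pi_1(X)$ in $\Upo$ form the Betti moduli space
$$
\M_B=\Hom^+(\pi_1(X),\Upo)/\Upo .
$$
The flat Hermitian bundle of a representation splits smoothly into a
positive sub-bundle of rank $p$ and a negative line bundle. Twice the
degree of the positive summand is the Toledo invariant $\tau$, a
locally constant function on $\M_B$ \cite[\S 2.2]{BGG1}.

The count of components goes back to Goldman \cite{Go} and Hitchin
\cite{Hi} for $p=1$. Xia settled $p=2$ in \cite{Xi1} and every $p$ in
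\cite{Xi2}. Our purpose is to give a simpler proof of his theorem.

\begin{thm}[Xia]\label{thm:main}
The values of $\tau$ on $\M_B$ are exactly the even integers with
$|\tau|\le 2(g-1)$, and each of these level sets is connected. In
particular, $\M_B$ has $2(g-1)+1$ connected components.
\end{thm}

A point of $\M_B$ corresponds to a Higgs bundle, which consists of a
rank $p$ bundle $V$, a line bundle $L$ and two maps
$$
L\otimes\Omega^{-1}\stackrel{\beta}{\longrightarrow}V
\stackrel{\gamma}{\longrightarrow}L\otimes\Omega ,
$$
where $\Omega$ is the canonical bundle. Triples $(V,L,\gamma)$ with
$\gamma\ne0$ are easy to place in an irreducible family. The
difficulty is that the dimension of the space of maps $\beta$ jumps
where $\Hom(V,L)\neq0$. In Section~\ref{sec:modify} we make
$\Hom(V,L)$ vanish by sliding an elementary modification of $V$ along
the curve. In Section~\ref{sec:family} we put any two of the resulting
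Higgs bundles in one irreducible family.

\subsection{The earlier proofs}
The proofs known to us first reduce to the locus $\beta=0$ and then
study that locus. In \cite{Xi2} the reduction uses limits of the
$\C^*$-action, the classification of its fixed points and Simpson's
descent argument \cite{Si2}. The locus is then stratified, each
stratum is parameterized by extensions over a Quot scheme, and
adjacent strata are joined by explicit families. Bradlow,
Garc\'{\i}a-Prada, Gothen and Heinloth \cite{BGG1,BGG2,BGGH} use the
properness of $\|\Phi\|^2$, the determination of its local minima and
wall-crossing for holomorphic triples. Their method covers all
$\operatorname{U}(p,q)$, whereas ours relies on $L$ having rank one.

Some of our tools come from earlier work. As in \cite{Xi2},
connectedness is obtained from irreducible families and the openness
of semi-stability. Elementary (Hecke) modifications are classical
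\cite{NR}. Markman and Xia \cite{MX} parameterize
$\operatorname{U}(p,p)$-Higgs bundles with $\beta=0$ by subsheaves of
finite colength, which is the closest precedent for
Section~\ref{sec:family}. Na \cite{Na} uses Hecke modifications to
describe $\operatorname{SU}(1,2)$-Hitchin fibers. The step that
appears to be new is the reduction to $\Hom(V,L)=0$.

\section{Background and Preliminaries}

We write $\Hom$ for the vector space of global homomorphisms, and
$J^l$ for the variety of line bundles of degree $l$ on $X$.

\subsection{Higgs bundles and their moduli}

\begin{defin}
A $\Upo$-Higgs bundle with Toledo invariant $\tau=2d$ is a quadruple
$E=(V,L,\beta,\gamma)$ as above with $\deg V=d=-\deg L$. The maps
$\beta$ and $\gamma$ are the two off-diagonal blocks of its Higgs
field $\Phi:V\oplus L\to(V\oplus L)\otimes\Omega$. We call $E$
semi-stable if no $\Phi$-invariant subsheaf of $V\oplus L$ has
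positive degree.
\end{defin}

The following foundational facts, shared by all the proofs mentioned
above, are all that we take from the theory of Higgs bundles.

\begin{thm}\label{thm:standard}
The $S$-equivalence classes of semi-stable $\Upo$-Higgs bundles with
Toledo invariant $\tau$ are the points of a moduli space $\M_\tau$
with these properties.
\begin{enumerate}
\item In an algebraic family of $\Upo$-Higgs bundles with invariant
$\tau$ over a variety $Y$, the semi-stable members form a Zariski open
set $Y^{ss}$, and the induced map $Y^{ss}\to\M_\tau$ is a morphism.
\item In the classical topology, $\M_\tau$ is homeomorphic to the
subset of $\M_B$ with Toledo invariant $\tau$.
\end{enumerate}
\end{thm}
\begin{proof}
For the moduli space and (1), see \cite{Ni} and
\cite[Theorem 2.5.6.13]{Sc}. Part (2) is the non-abelian Hodge
correspondence \cite{Co,Do,Hi,Si1}, in the form
\cite[Proposition 3.13]{BGG1}.
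\end{proof}

For semi-stable $E$ and $E'$, write $E\sim E'$ if they lie in the same
connected component of $\M_\tau$. A Zariski open subset of an
irreducible variety is connected in the classical topology. Hence
\begin{quote}
$(*)$\quad $E\sim E'$ whenever $E$ and $E'$ are semi-stable members of
a family over an irreducible variety.
\end{quote}

Complex conjugation of representations is a homeomorphism of $\M_B$
that changes the sign of $\tau$. From now on we therefore take
$$
d\ge0 .
$$

\subsection{The range of the Toledo invariant}
Every subsheaf of $\ker\gamma$ is $\Phi$-invariant. So for semi-stable
$E$,
\begin{equation}\label{eq:kernel}
\deg W\le0\quad\mbox{for all subsheaves } W\subset\ker\gamma .
\end{equation}
The next statement is well known, and we include its proof for
completeness.

\begin{prop}\label{prop:range}
$\M_{2d}$ is non-empty if and only if $d\le g-1$.
\end{prop}
\begin{proof}
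Let $E$ be semi-stable with $d>0$. By \eqref{eq:kernel}, $\gamma\ne0$
and
$$
d=\deg\ker\gamma+\deg\gamma(V)\le\deg(L\otimes\Omega)=2g-2-d .
$$
Conversely, let $d\le g-1$. Take $L\in J^{-d}$ and a subsheaf
$N\subset L\otimes\Omega$ of colength $2g-2-2d$. Let $\gamma$ be its
inclusion and let $\beta=0$. The only invariant line sub-bundle of
$N\oplus L$ is $L$, so this Higgs bundle is semi-stable. Its direct
sum with $(\Os^{p-1},0)$ gives a point of $\M_{2d}$.
\end{proof}

\section{Elementary Modifications and the Non-special Bundles}
\label{sec:modify}

For $L\in J^{-d}$ and a bundle $W$ of rank $p$, put
$$
B(W,L)=\Hom(L\otimes\Omega^{-1},W).
$$
Thus $B(V,L)$ is the space in which $\beta$ varies. Riemann--Roch and
Serre duality give
\begin{equation}\label{eq:rr}
\dim B(W,L)=\deg W+p(d+g-1)+\dim\Hom(W,L).
\end{equation}

\begin{defin}
A $\Upo$-Higgs bundle $(V,L,\beta,\gamma)$ is non-special if it is
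semi-stable, $\gamma\neq0$ and $\Hom(V,L)=0$.
\end{defin}

\begin{lemma}\label{lem:span}
Let $p\ge2$, and let $(V,L,\beta,\gamma)$ be semi-stable with
$\Hom(V,L)\ne0$. Then no line sub-bundle of $V$ contains the images of
all the elements of $B(V,L)$.
\end{lemma}
\begin{proof}
Suppose $N$ does. Then $N$ contains the image of $\beta$, so
$N\oplus L$ is $\Phi$-invariant and $\deg N\le d$. The line bundle
$N\otimes L^{-1}\otimes\Omega$ therefore embeds in one of degree
$2d+2g-1$, whose space of sections has dimension $2d+g$. Thus
$\dim B(V,L)\le 2d+g$. But \eqref{eq:rr} gives
$\dim B(V,L)\ge 3d+2g-1>2d+g$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:slide}
Let $p\ge2$, and let $E=(V,L,\beta,\gamma)$ be semi-stable. Suppose
some $\psi\in\Hom(V,L)$ does not vanish on $\ker\gamma$. Then
$E\sim(V',L,\beta',\gamma')$ for a semi-stable Higgs bundle with
$$
\dim\Hom(V',L)<\dim\Hom(V,L).
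$$
\end{lemma}
\begin{proof}
Choose a line sub-bundle $S\subset\ker\gamma$ with $\psi|_S\neq0$. By
Lemma~\ref{lem:span}, the maps with image in $S$ form a proper
subspace of $B(V,L)$. A general element of $B(V,L)$ in place of
$\beta$ still gives a semi-stable Higgs bundle. So by $(*)$ we may
assume that the image of $\beta$ is not contained in $S$. It then
generates a line sub-bundle $N\ne S$. By Lemma~\ref{lem:span} again,
there is $b\in B(V,L)$ whose image is not contained in $N$.

In the generic fiber of $V$, a vector space over the infinite field
$\C(X)$, choose a hyperplane that contains $N$ but contains neither
$S$ nor the image of $b$. It defines a sub-bundle $H\supset N$ of rank
$p-1$. Let $U\subset X$ be a non-empty Zariski open set at every point
of which
$$
V=H\oplus S,\qquad \psi|_S\neq0,\qquad b\not\equiv0 \pmod H .
$$
Fix $x\in U$. For $y\in U$, define bundles $W\subset V_y$ inside the
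sheaf of rational sections of $V$ as follows. They agree with $V$ away
from $x$ and $y$, and over $U$
$$
W=H\oplus S(-x),\qquad V_y=H\oplus S(y-x).
$$
Then $\deg V_y=d$ and $V_x=V$. Only the summand $S$ has been altered.
Since $\beta$ takes values in $H$ and $\gamma$ vanishes on $S$, both
remain regular, and we obtain Higgs bundles
$E_y=(V_y,L,\beta,\gamma)$. They form an algebraic family over $U$,
given on $X\times U$ by twisting $S$ by the divisor
$\Delta-\{x\}\times U$, where $\Delta$ is the diagonal of $U\times U$.
As $E_x=E$, we can choose $y\neq x$ with $E_y$ semi-stable, and
$E_y\sim E$ by $(*)$.

It remains to see that
$$
\dim\Hom(V_y,L)<\dim\Hom(W,L)\le\dim\Hom(V,L).
$$
We have $\Hom(V_y,L)\subset\Hom(W,L)$. The map $\psi$ is regular on
$W\subset V$, but on $V_y$ it has a pole at $y$. This gives the first
inequality. Next, $b(x)$ does not lie in $H$, so $b\notin B(W,L)$ and
$\dim B(W,L)\le\dim B(V,L)-1$. Since $\deg W=\deg V-1$, the second
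inequality follows from \eqref{eq:rr}.
\end{proof}

\begin{prop}\label{prop:reduce}
Each connected component of $\M_{2d}$ contains a non-special Higgs
bundle.
\end{prop}
\begin{proof}
Among the semi-stable Higgs bundles whose classes lie in the
component, choose $E=(V,L,\beta,\gamma)$ with $\dim\Hom(V,L)$ minimal.

Case 1: $V$ has a subsheaf $W$ of positive degree. Then $\gamma\ne0$
by \eqref{eq:kernel}. Suppose $0\neq\psi\in\Hom(V,L)$. Since
$\deg L\le0$, we have $\deg\psi(W)\le0$, so $W\cap\ker\psi$ has
positive degree. By \eqref{eq:kernel}, $\ker\psi\neq\ker\gamma$. Both
kernels are sub-bundles of rank $p-1$. Hence $p\ge2$ and $\psi$ does
not vanish on $\ker\gamma$. Now Lemma~\ref{lem:slide} contradicts
minimality. So $E$ is non-special.

Case 2: $V$ has no such subsheaf. Then $d=0$ and $V$ is a semi-stable
vector bundle. Thus every $(V,L',\beta',\gamma')$ with $L'\in J^0$ is
semi-stable. Scaling the Higgs fields and varying the line bundle, we
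get from $(*)$
$$
E\sim(V,L,0,0)\sim(V,L',0,0)\sim(V,L',0,\gamma').
$$
Choose $L'$ different from the finitely many Jordan--H\"older factors
of $V$, so that $\Hom(V,L')=0$. By Riemann--Roch,
$\dim\Hom(V,L'\otimes\Omega)\ge p(g-1)>0$, so we can also choose
$\gamma'\neq0$. The last Higgs bundle is then non-special.
\end{proof}

\section{The Deformation of Non-special Bundles}\label{sec:family}

\subsection{A tower of projective bundles}
We recall the usual way to parameterize iterated elementary
modifications.

\begin{lemma}\label{lem:tower}
Let $T$ be a smooth irreducible variety, $\F$ a non-zero vector bundle
on $X\times T$, and $m\ge0$. There are a smooth irreducible variety
$T_m$ over $T$, a vector bundle $\V$ on $X\times T_m$, and a map from
$\V$ to the pull-back of $\F$, with the following property. The
restrictions of this map to the curves $X\times\{s\}$, $s\in T_m$, are
exactly (with repetitions) the inclusions of the subsheaves of
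colength $m$ in the bundles $\F_t$, $t\in T$.
\end{lemma}
\begin{proof}
Take $T_0=T$. Let $T_1\to X\times T$ be the projective bundle of
one-dimensional quotients of the fibers of $\F$. The graph of
$T_1\to X$ is a smooth divisor in $X\times T_1$. The pull-back of $\F$
surjects onto the tautological quotient line bundle on this divisor,
and the kernel $\V$ is locally free. The quotient is flat over $T_1$,
so at a point $(x,t,\lambda)$ of $T_1$ the bundle $\V$ restricts to
$\ker(\lambda:\F_t\to\C_x)$. This settles $m=1$. A subsheaf of
colength $m$ is reached in $m$ steps of colength one, so the general
case follows by iteration.
\end{proof}

\subsection{A family through two non-special bundles}

\begin{prop}\label{prop:connect}
If $E_1$ and $E_2$ are non-special with Toledo invariant $2d$, then
$E_1\sim E_2$.
\end{prop}
\begin{proof}
Write $E_i=(V_i,L_i,\beta_i,\gamma_i)$. Since $\gamma_i\ne0$, there
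are $p-1$ rational sections of $V_i^*$ which, together with
$\gamma_i$, are linearly independent at the generic point. Let $D$ be
an effective divisor bounding their poles for both $i$. We obtain
injections of sheaves
$$
V_i\hookrightarrow(L_i\otimes\Omega)\oplus\Os(D)^{\oplus(p-1)}
$$
with first component $\gamma_i$. Both have colength
$m=2g-2-2d+(p-1)\deg D$.

Apply Lemma~\ref{lem:tower} to $T=J^{-d}$ and
$\F=({\mathcal L}\otimes\Omega)\oplus\Os(D)^{\oplus(p-1)}$, where
${\mathcal L}$ is a Poincar\'e bundle. Projection to the first summand
gives a family of triples $(V_s,L_s,\gamma_s)$, $s\in T_m$, with
$\deg V_s=d$. By semi-continuity \cite[III.12.8]{Ha}, the set
$$
T'=\{s\in T_m:\Hom(V_s,L_s)=0\}
$$
is open. Both triples $(V_i,L_i,\gamma_i)$ occur over $T'$. By
\eqref{eq:rr}, the spaces $B(V_s,L_s)$ have constant dimension on
$T'$. By Grauert's theorem \cite[III.12.9]{Ha}, they are the fibers of
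a vector bundle on $T'$. Its total space is irreducible and carries
the tautological family of Higgs bundles $(V_s,L_s,\beta,\gamma_s)$,
$\beta\in B(V_s,L_s)$. This family contains $E_1$ and $E_2$, so $(*)$
applies.
\end{proof}

By Proposition~\ref{prop:reduce}, every component of $\M_{2d}$
contains a non-special bundle, and by Proposition~\ref{prop:connect}
all of these lie in one component. By Proposition~\ref{prop:range},
$\M_{2d}$ is therefore non-empty and connected for $0\le d\le g-1$,
and empty for $d>g-1$. Theorem~\ref{thm:standard}(2) transfers this to
$\M_B$, and complex conjugation covers negative $d$. Since $\tau$ is
locally constant, its $2g-1$ non-empty level sets are the components
of $\M_B$. This proves Theorem~\ref{thm:main}.

\end{document}
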